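\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}
\title{Regge theory and the rationality of the Renyi index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that the standard entropy and the Renyi entropy are the
hard scattering and the Regge limits of one Veneziano amplitude. Here this
proposal is turned into a classification. For any number of states, the
exponential of minus the Renyi entropy of index $b>0$ is a Regge limit of a
generalized Veneziano amplitude if and only if $b$ is a rational number smaller
than one. The denominator of $b$ is bounded in terms of the number of particles.
The proof also shows that every convergent Euler integral with positive
integrand is a Regge limit of a tree amplitude. An application to replica
symmetry breaking is given.
\end{abstract}
\end{frontmatter}

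\section*{Introduction}

Entropy is the common language of statistical mechanics and information theory.
For a system with $m\geq 2$ states and probabilities $p_{i}>0$,
$\sum_{i}p_{i}=1$, the standard entropy and the \textit{Renyi} entropy
\cite{Renyi} of index $b>0$ are
\begin{equation*}
S(p)=-\sum_{i}p_{i}\ln p_{i},\qquad
S_{b}(p)=\frac{1}{1-b}\ln \sum_{i}p_{i}^{b},
\end{equation*}
and one sets $S_{1}=S$ by continuity. The \textit{Tsallis} entropy \cite{Tsallis}
is built from the same sum of powers. In applications the index is usually
fitted to the data, so it is of interest to find a framework which constrains it.

Canfora, Parisi and Vilasi \cite{CPV} proposed that Regge theory is such a
framework. Reading rescaled Mandelstam variables as probabilities, they observed
that the hard scattering limit of the Veneziano amplitude \cite{Ven} is an
exponential of $-S$. They identified the Regge power $s^{\alpha _{0}(t)}$ with an
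exponential of $-S_{b}$, where $b/(1-b)=\alpha _{0}(t)$, and they outlined
extensions to many particles and to spin glasses. That identification retains
only the largest term of $\sum_{i}p_{i}^{b}$. It leaves open whether the whole sum
can be obtained from an amplitude, and for which $b$.

Much is known about the amplitudes themselves. Their multi-Regge limits go back
to the dual model \cite{BR,BDW}. Power-like and exponential regimes at all
multiplicities are analysed in \cite{AFR}, and fixed angle expansions are derived
from difference equations in \cite{KS}. These works start from a kinematical
regime and compute the asymptotics. The question here is the inverse one, namely
which functions can occur as Regge limits. To our knowledge it has not been
answered for the Renyi entropy.

Let us fix the notation. The generalized Veneziano amplitude \cite{KN} for one
ordering of $n\geq 4$ particles is, with $D=n-2$,
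\begin{equation}
A_{n}(c)=\int\limits_{0=z_{0}<z_{1}<\dots <z_{D}=1}\;
\prod_{0\leq i<j\leq D}(z_{j}-z_{i})^{c_{ij}}\,dz_{1}\cdots dz_{D-1},  \label{kn}
\end{equation}
the remaining particle being at infinity. The exponent $c_{0D}$ plays no role. The
other $n(n-3)/2$ exponents are affine coordinates on the space of Mandelstam
variables.\footnote{The Mandelstam variables are treated as independent, as they are
when the space-time dimension is large enough. All limits are taken inside the open
convex region in which (\ref{kn}) converges.} For instance
$A_{4}=B(-\alpha _{0}(t),-\alpha _{0}(s))$.

The hard scattering limit needs nothing new. If $n\geq m+2$, take
$c_{i-1,i}=Np_{i}-1$ for $i\leq m$ and let the other exponents vanish. The formulas
of Dirichlet and Stirling give
\begin{equation}
A_{n}=\frac{\prod_{i}\Gamma (Np_{i})}{\Gamma (N+D-m)}
=\exp \left[ -NS(p)+O(\ln N)\right] .  \label{hard}
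\end{equation}

In a Regge regime, instead, a finite rescaling of a large energy changes the
amplitude by a finite factor. Accordingly, a positive finite function $F$ on a
nonempty open convex set $O\subset \mathbb{R}^{M}$ will be called a \textit{Regge
limit} of $A_{n}$ if
\begin{equation}
F(s)=\lim_{\nu \rightarrow \infty }C_{\nu }\,A_{n}\Big(c_{\nu }+
\sum_{j=1}^{M}\lambda _{\nu j}s_{j}v_{j}\Big),\qquad
\lambda _{\nu j}\rightarrow \infty ,  \label{def}
\end{equation}
for all $s\in O$. The $v_{j}$ are fixed integer vectors, which specify the
invariants playing the role of energies. The normalizations $C_{\nu }>0$ and the
background kinematics $c_{\nu }$ are arbitrary but independent of $s$. This
includes the usual single and multiple Regge limits. The same name will be given to
$F(s(p))$ when $s$ is a real affine function of the probabilities.

The main result is the following.

\medskip\noindent \textbf{(A)} \textit{Let $m\geq 2$, $b>0$ and $\kappa >0$. The
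function $\exp [-\kappa S_{b}(p)]$ is a Regge limit of some $A_{n}$ if and only if
$b$ is rational and $b<1$. If $b=r/k$ in lowest terms, every such $n$ satisfies}
\begin{equation}
k^{m-1}\leq (n-3)!\,.  \label{bound}
\end{equation}

We begin with a closed formula, valid in the ordinary multi-Regge regime with all
momentum transfers fixed. It proves the ``if'' part for $b=1/k$ and shows where the
index comes from.

Let $b=r/k$ with $1\leq r<k$, let $\tau >0$, and take
\begin{equation*}
n=m(k-1)+4.
\end{equation*}
Divide $z_{2},\dots ,z_{D-1}$ into $m$ consecutive groups of $k-1$ points, and regard
each group as a chain joining $z_{1}$ to $z_{D}$. The labels along the chain $i$ are
$[i,0]=1$, $[i,k]=D$ and $[i,j]=1+(i-1)(k-1)+j$ for $0<j<k$. For $0\leq j<k$ put
\begin{equation*}
y_{ij}=\frac{z_{[i,j]}}{z_{[i,j+1]}},\qquad \ell _{ij}=[i,j+1]-[i,j],\qquad
s_{ij}=\begin{cases}p_{i}, & j<r,\\ 1, & j\geq r.\end{cases}
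\end{equation*}
The integral
\begin{equation*}
A_{n}(\lambda ,p)=\int \prod_{a=1}^{D-1}\frac{dz_{a}}{z_{a}}\;z_{1}^{\tau /k}
\prod_{i=1}^{m}\prod_{j=0}^{k-1}y_{ij}^{j/k}\,
(1-y_{ij})^{\lambda ^{\ell _{ij}}s_{ij}}
\end{equation*}
over ordered points has the form (\ref{kn}).

\medskip\noindent \textbf{(B)} \textit{With
$\omega =[(D-1)\tau +\sum_{i,j}j\ell _{ij}]/k$ and
$H_{k}=(2\pi )^{(k-1)/2}k^{-1/2}$ one has}
\begin{equation}
\lim_{\lambda \rightarrow \infty }\lambda ^{\omega }A_{n}(\lambda ,p)
=H_{k}^{m}\,k^{1-\tau }\,\Gamma (\tau )
\Big(\prod_{i}p_{i}\Big)^{-\frac{r(r-1)}{2k}}e^{-\tau (1-b)S_{b}(p)}.  \label{ladder}
\end{equation}

To prove this, substitute $z_{a}=\lambda ^{a-D}x_{a}$. Then
$y_{ij}=\lambda ^{-\ell _{ij}}g_{ij}$, where $g_{ij}=x_{[i,j]}/x_{[i,j+1]}$, and the
power $\lambda ^{-\omega }$ factors out. The domain $x_{a}<\lambda x_{a+1}$ exhausts
the positive orthant. Each factor $(1-y_{ij})^{\lambda ^{\ell _{ij}}s_{ij}}$ is
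bounded by $e^{-s_{ij}g_{ij}}$ and tends to it. As independent variables take
$y=x_{1}$ and the $g_{ij}$ with $j\geq 1$. This preserves the logarithmic measure,
and $g_{i0}=y/\prod_{j\geq 1}g_{ij}$. By dominated convergence the limit is
\begin{equation}
\int_{0}^{\infty }\frac{dy}{y}\,y^{\tau /k}\prod_{i=1}^{m}\int
\prod_{j=1}^{k-1}\frac{dg_{ij}}{g_{ij}}\,g_{ij}^{j/k}\,
\exp \Big(-\sum_{j=0}^{k-1}s_{ij}g_{ij}\Big),  \label{vertex}
\end{equation}
provided this is finite. Now use Liouville's classical integral
\begin{equation*}
\int \prod_{j=1}^{k-1}\frac{dg_{j}}{g_{j}}\,g_{j}^{j/k}\,
\exp \Big(-\sum_{j=1}^{k-1}g_{j}-\frac{w}{g_{1}\cdots g_{k-1}}\Big)
=H_{k}\,e^{-kw^{1/k}}.
\end{equation*}
It holds because the Mellin transforms in $w$ of the two sides,
$\prod_{j=0}^{k-1}\Gamma (\sigma +j/k)$ and $H_{k}k^{1-k\sigma }\Gamma (k\sigma )$,
agree by the Gauss multiplication formula. After rescaling the $g_{ij}$, it shows that
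(\ref{vertex}) is finite for all positive $s_{ij}$. For our choice of $s_{ij}$ the chain
$i$ contributes
\begin{equation*}
H_{k}\,p_{i}^{-r(r-1)/2k}\exp \big(-ky^{1/k}p_{i}^{b}\big).
\end{equation*}
The integral over $y$ then equals $k\Gamma (\tau )(k\sum_{i}p_{i}^{b})^{-\tau }$, which
proves (\ref{ladder}).

Thus the same function $A_{n}$ gives $S$ in Eq. (\ref{hard}) and $S_{b}$ in Eq.
(\ref{ladder}), and no probability has to be small. The index is the fraction of the
links of a chain which carry the probability. The momentum transfers control $\tau $,
that is, the coefficient of the entropy. For $r>1$ there is also a power prefactor,
independent of $\tau $. It will be removed below by a different construction.

The restriction to rational indices is best understood from the point of view of Lee
and Yang \cite{LY}, with complex probabilities as advocated in \cite{CPV}. The zeros of
$p_{1}^{b}+p_{2}^{b}$ lie over the circle $|p_{1}/p_{2}|=1$, at the angles
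$(2j+1)\pi /b$. They project to finitely many points exactly when $b$ is rational. The
next statement provides the corresponding finiteness for amplitudes.

\medskip\noindent \textbf{(C)} \textit{Let $\Phi (p)=F(s(p))$ be a Regge limit of
$A_{n}$. Then $\Phi $ is analytic, and its analytic continuations to any one point span
a vector space of dimension at most $\rho =(n-3)!$.}

\medskip
The proof uses one known theorem \cite{AK,AFST,MT}: the meromorphic functions
$A_{n}(c+v)$, with $v$ an integer vector, span a space of dimension at most $(n-3)!$
over the field of rational functions of $c$.\footnote{For a general Euler integral the
bound is the absolute value of the Euler characteristic of the complement of its
singular locus; see Theorem 1.2 of \cite{MT}. For (\ref{kn}) this complement is the
moduli space of $n$ points on the sphere, which gives $(n-3)!$.}

Let $F_{\nu }$ be the members of the sequence (\ref{def}). Their integrands are
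exponentials of real affine functions of $s$. Hence $F_{\nu }$ is convex on $O$, is
holomorphic for $\mathrm{Re}\,s\in O$, and satisfies
$|F_{\nu }(s)|\leq F_{\nu }(\mathrm{Re}\,s)$. Convex functions which converge pointwise
converge locally uniformly. By Vitali's theorem, $F_{\nu }$ therefore converges locally
uniformly, with all derivatives, to a holomorphic extension of $F$, and
\begin{equation}
|F(s)|\leq F(\mathrm{Re}\,s),\qquad \mathrm{Re}\,s\in O.  \label{ridge}
\end{equation}

Let $u_{a}$ be affine coordinates on the simplex, so that
$s_{j}=s_{j}^{0}+\sum_{a}w_{aj}u_{a}$ with $s^{0}\in O$. Define
\begin{equation*}
\Delta _{j}A_{n}(c)=A_{n}(c+v_{j})-A_{n}(c),\qquad
\mathcal{D}_{a}=\sum_{j}\mu _{aj}\Delta _{j},
\end{equation*}
where the $\mu _{aj}$ are indeterminates. Given any multi-indices
$\beta _{0},\dots ,\beta _{\rho }$, the quoted theorem supplies polynomials $Q_{i}$, not
all zero, such that
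\begin{equation*}
\sum_{i=0}^{\rho }Q_{i}(c,\mu )\,\mathcal{D}^{\beta _{i}}A_{n}(c)=0.
\end{equation*}
Insert the kinematics of (\ref{def}) and $\mu _{aj}=w_{aj}\lambda _{\nu j}$. We may
assume that, for each $\nu $, some $Q_{i}$ is nonzero at $u=0$. Indeed, this can be
arranged by displacing $c_{\nu }$ and $\mu $, and the displacements can be taken so
small that $\mu _{aj}/\lambda _{\nu j}\rightarrow w_{aj}$ and that
$F_{\nu }\rightarrow F$ uniformly on a complex neighbourhood of $s^{0}$.

The $Q_{i}$ are now polynomials in $u$ whose degrees are bounded independently of $\nu $.
Divide them all by the largest modulus of their coefficients. Along a subsequence they
converge to polynomials $q_{i}(u)$, not all zero. The operator
$\lambda _{\nu j}\Delta _{j}$ acts on $F_{\nu }$ as the difference quotient in $s_{j}$
with step $1/\lambda _{\nu j}$. In the limit, therefore,
\begin{equation}
\sum_{i=0}^{\rho }q_{i}(u)\,\partial ^{\beta _{i}}\Phi =0.  \label{pde}
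\end{equation}
Every continuation of $\Phi $ obeys the same equation. Suppose that $\rho +1$
continuations $\Phi _{0},\dots ,\Phi _{\rho }$ were linearly independent at some point.
Their Taylor series would be independent, so we could choose the $\beta _{i}$ with
$\det (\partial ^{\beta _{i}}\Phi _{j})\neq 0$ near that point. Eq. (\ref{pde}) would
then force all the $q_{i}$ to vanish. This proves (C).

The ``only if'' part of (A) follows by applying (C) and (\ref{ridge}) to
$\Phi =e^{-\kappa S_{b}}$. There are three cases.

For $b<1$ one has $\Phi =(\sum_{i}p_{i}^{b})^{-\tau }$ with $\tau =\kappa /(1-b)>0$.
Generic loops around the hyperplanes $p_{i}=0$ produce, up to constants, all the branches
\begin{equation*}
\Big(p_{1}^{b}+\sum_{i\geq 2}\phi _{i}\,p_{i}^{b}\Big)^{-\tau },\qquad
\phi _{i}\in e^{2\pi \mathrm{i}b\mathbb{Z}}.
\end{equation*}
Branches with different $\phi $ are linearly independent. In fact, a finite relation
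among them would extend by homogeneity from $\sum_{i}p_{i}=1$ to an open subset of
$\mathbb{C}^{m}$. On a generic line in the variables $p_{i}^{b}$ it would become a
relation among functions $(x-x_{\phi })^{-\tau }$ with distinct singular points
$x_{\phi }$, and any such relation is trivial. There are infinitely many $\phi $ if $b$
is irrational, and $k^{m-1}$ if $b=r/k$ in lowest terms. So $b$ is rational and
(\ref{bound}) holds.

For $b=1$, winding $j$ times around $p_{1}=0$ multiplies $\Phi $ by
$e^{2\pi \mathrm{i}j\kappa p_{1}}$. This gives infinitely many independent branches, so
the standard entropy never arises in a Regge limit.

For $b>1$, fix a real distribution $p$ and move to
$(p_{1}+\mathrm{i}y,p_{2}-\mathrm{i}y,p_{3},\dots )$. As $y\rightarrow \infty $,
\begin{equation*}
(p_{1}+\mathrm{i}y)^{b}+(p_{2}-\mathrm{i}y)^{b}=2y^{b}\cos \frac{\pi b}{2}+O(y^{b-1}).
\end{equation*}
If the cosine vanishes, $b$ is an odd integer and the leading term is
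$\pm b(p_{1}+p_{2})y^{b-1}$. In both cases
$|\Phi |=|\sum_{i}p_{i}^{b}|^{\kappa /(b-1)}$ is unbounded, which contradicts
(\ref{ridge}).

In particular, (\ref{bound}) shows that the four point amplitude has no Renyi entropy as
an exact Regge limit, and that each $A_{n}$ allows only finitely many indices.

It remains to reach every rational index without a prefactor. This is a special case of
a universality property of tree amplitudes.

\medskip\noindent \textbf{(D)} \textit{Let $f_{1},\dots ,f_{J}$ be real polynomials on
$\mathbb{R}^{d}$, and suppose that the set $\Omega $ on which all of them are positive is
nonempty. Let $\gamma _{1},\dots ,\gamma _{J}$ be real, $\theta >0$ and $1\leq M\leq J$.
If
\begin{equation}
V(s)=\int_{\Omega }\prod_{l=1}^{J}f_{l}(x)^{\gamma _{l}}\,
\Big(\sum_{j=1}^{M}s_{j}f_{j}(x)\Big)^{-\theta }dx  \label{euler}
\end{equation}
is finite for all positive $s$, then $V$ is a Regge limit of some $A_{n}$. The limit can
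be taken with one exchanged trajectory held at $\alpha _{0}(t)=-\theta $.}

\medskip
The idea is to make the insertion points compute the polynomials $f_{l}$. Encoding
arithmetic in point configurations goes back to von Staudt and underlies Mn\"{e}v's
universality theorem \cite{Mnev,Shor}, and squaring by means of inversions is also an
old device. We need a version on a line, with a fixed ordering of the points, which can
be imposed by the integrand of (\ref{kn}). The proof has four steps.

The first step is the arithmetic. Start from $0,1,\infty $ and from input points
$h_{i}+\xi _{i}$, $i=0,\dots ,d$, where the $h_{i}\in (0,1)$ are distinct and $\xi $ is
small. A \textit{move} adds a point whose cross ratio with three earlier points is a
prescribed real constant other than $0$ and $1$. Two kinds of move suffice:
\begin{equation*}
z,z^{\prime }\mapsto \chi z+(1-\chi )z^{\prime }\quad (\chi \neq 0,1),\qquad
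z\mapsto \frac{hz}{1+h-z}\quad (0<h<1).
\end{equation*}
The first uses the points $z,z^{\prime },\infty $, and applied to $0$ and $1$ it gives
any constant point. The second uses $z,0,1$, since it multiplies $z/(1-z)$ by $h/(1+h)$.

We say that a point $h+g(\xi )$ with $g(0)=0$ \textit{carries} $g$ at the \textit{site}
$h$. All the points constructed in this step will have distinct sites in $(0,1)$. If $g$
and $g^{\prime }$ are carried, so can be the following functions.

(i) Any nonzero multiple $\chi g$. For $\chi \neq 1$, add a constant point $h^{\prime }$
close to $h$ and then $\chi (h+g)+(1-\chi )h^{\prime }$. By varying $h^{\prime }$, both
new sites can be made to avoid any finite set. Two such operations give $\chi =1$, so $g$
can also be copied to a generic site.

(ii) The sum $g+g^{\prime }$. Carry $2g$ and $2g^{\prime }$ at generic sites and take the
midpoint.

(iii) The function $T(g)=g/(1-g)$. Carry $g$ at a generic site $h$. The second move sends
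$h+g$ to $h^{2}+h(1+h)T(g)$, and (i) removes the factor $h(1+h)$.

Now
\begin{equation*}
g^{2}=-T\Big(-\frac{T(g)+T(-g)}{2}\Big),\qquad
4gg^{\prime }=(g+g^{\prime })^{2}-(g-g^{\prime })^{2}.
\end{equation*}
Hence any finite family of polynomials vanishing at $\xi =0$ can be carried. Choose an
integer $\delta \geq 1$ not smaller than any $\deg f_{l}$, and construct, at distinct new
sites $e_{l}$, the points
\begin{equation*}
\zeta _{l}=e_{l}+\xi _{0}^{\delta }\,f_{l}(\xi _{1}/\xi _{0},\dots ,\xi _{d}/\xi _{0}).
\end{equation*}

The second step turns the domain of integration into an ordering. Take $K$ so large that
\begin{equation*}
\Omega _{K}=\{x:\ |x_{i}|<K,\ f_{l}(x)>1/K\ \text{for all }i,l\}
\end{equation*}
is nonempty. Put $\xi _{0}=\epsilon $ and $\xi _{i}=\epsilon x_{i}$ with $|x_{i}|<K$, so
that $\zeta _{l}=e_{l}+\epsilon ^{\delta }f_{l}(x)$. The input $h_{0}+\epsilon $ is now a
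constant point, obtained by a move. Add also the constant points $h_{i}\pm \epsilon K$ for
$i\geq 1$, and $e_{l}$ and $e_{l}^{\prime }=e_{l}+\epsilon ^{\delta }/K$ for all $l$.

Choose $\epsilon =\epsilon (K)>0$ so small that, uniformly in $x$, points belonging to
different sites stay apart from each other and from $0$ and $1$. The only order relations
which depend on $x$ are then those between $\zeta _{l}$ and $e_{l},e_{l}^{\prime }$. Let
$\mathcal{O}$ be the total ordering in which $e_{l}<e_{l}^{\prime }<\zeta _{l}$ for all
$l$. It holds exactly when $x\in \Omega _{K}$. The number of points does not depend on
$K$ or $\epsilon $.

The third step replaces the moves by a weight. For each move, permute the three reference
points so that the prescribed cross ratio $\chi $ lies in $(0,1)$. Replace it by an
independent beta random variable with parameters $L\chi $ and $L(1-\chi )$. For
$i\geq 1$, draw the input point uniformly between the two points which replace
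$h_{i}\pm \epsilon K$. The symbols $\zeta _{l},e_{l},e_{l}^{\prime }$ now denote random
points.

A cross ratio, its complement to one and its derivative with respect to the new point are
all, up to sign, products of powers of differences of points. Whether a cross ratio lies
in $(0,1)$ depends only on the ordering. The joint density is the product of the
successive conditional densities. Therefore, on the whole region with ordering
$\mathcal{O}$, it is a constant times a product of powers of differences. The same is
true of
\begin{equation*}
W=\prod_{\gamma _{l}\geq 0}(\zeta _{l}-e_{l})^{\gamma _{l}}\prod_{\gamma _{l}<0}
\Big(\frac{e_{l}^{\prime }-e_{l}}{\zeta _{l}-e_{l}}\Big)^{-\gamma _{l}},
\end{equation*}
and $0<W\leq 1$ on that region. With $\eta =\epsilon ^{\delta }/K$, define
\begin{equation*}
I(s)=\int_{0}^{1}dy\,y^{\theta -1}(1-y)^{\lambda \eta }\;
\mathbb{E}\bigg[\mathbf{1}_{\mathcal{O}}\,W\prod_{j=1}^{M}
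\Big(\frac{1-y\zeta _{j}}{1-ye_{j}}\Big)^{\lambda s_{j}}\bigg],
\end{equation*}
which is finite for positive $s$. Change variables by multiplying all the finite points
by $y$, so that they lie in $[0,y]$, and regard $1$ as one further point. The Jacobian is
a power of $y$, and every factor is again a product of powers of differences. Thus $I(s)$
is an $s$-independent constant times $A_{n}(c+\lambda \sum_{j}s_{j}v_{j})$. The number
$n$ and the integer vectors $v_{j}$ do not depend on $K$, $L$ or $\lambda $. The factor
$y^{\theta -1}$ means that $\alpha _{0}(t)=-\theta $ in the channel of the particles at
$1$ and $\infty $.

The last step is to take the limits. Rescale $y$ to $y/\lambda $. The integrand is then
dominated by $y^{\theta -1}e^{-\eta y}$, so
\begin{equation*}
\lim_{\lambda \rightarrow \infty }\lambda ^{\theta }I(s)=\Gamma (\theta )\,
\mathbb{E}\bigg[\mathbf{1}_{\mathcal{O}}\,W\Big(\eta +
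\sum_{j}s_{j}(\zeta _{j}-e_{j})\Big)^{-\theta }\bigg].
\end{equation*}
As $L\rightarrow \infty $, each beta variable tends in probability to its prescribed
value. The moves are continuous when their reference points are distinct. Hence the
configuration converges in law to the one of the second step, with $x$ uniform in the
cube. The function in square brackets is bounded. The limiting configuration meets its
discontinuities only on the null set where some $f_{l}(x)=1/K$. So the expectation tends
to a positive constant times
\begin{equation*}
\int_{\Omega _{K}}\prod_{l}f_{l}^{\gamma _{l}}\,
\Big(\frac{1}{K}+\sum_{j}s_{j}f_{j}\Big)^{-\theta }dx.
\end{equation*}
As $K\rightarrow \infty $ this increases to $V(s)$. All these functions are convex in $s$,
so the three limits are locally uniform. A diagonal choice of $K$, $L$ and $\lambda $ then
gives a single sequence (\ref{def}), in which $\lambda $ may grow as fast as one wishes
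compared with the background $c$. This proves (D).

Statement (D) has a use beyond entropies. The Lee--Pomeransky representation \cite{LP} of
a scalar Feynman integral has the form (\ref{euler}), with monomials as the $f_{l}$. So
whenever it converges and its polynomial has positive coefficients, a Feynman integral
with any number of loops is a Regge limit of a tree amplitude.

To complete the proof of (A), let $b=r/k<1$. Take independent beta variables $B_{j}$ with
parameters $(j/k,\,j/r-j/k)$ for $1\leq j\leq r$, and gamma variables $G_{j}$ of shape
$j/k$ for $r<j\leq k$. Set
\begin{equation*}
Z=\Big(\frac{k^{k}}{r^{r}}\prod_{j\leq r}B_{j}\prod_{j>r}G_{j}\Big)^{-1/r}.
\end{equation*}
This is a known factorization of the positive stable law \cite{Williams,Simon}. Indeed,
the multiplication formula gives
$\mathbb{E}Z^{-\sigma }=\Gamma (1+\sigma /b)/\Gamma (1+\sigma )$ for $\sigma >0$. The
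functions $\mathbb{E}e^{-yZ}$ and $e^{-y^{b}}$ therefore have the same Mellin transform
$\Gamma (\sigma /b)/b$, and they coincide. For independent copies $Z_{1},\dots ,Z_{m}$,
integrating $\mathbb{E}\exp (-y\sum_{i}p_{i}Z_{i})$ against $y^{\theta -1}dy$ gives the
identity of Markov--Krein type \cite{TVY}
\begin{equation}
\mathbb{E}\Big(\sum_{i}p_{i}Z_{i}\Big)^{-\theta }=
\frac{\Gamma (1+\theta /b)}{\Gamma (1+\theta )}\,
\exp \Big[-\theta \,\frac{1-b}{b}\,S_{b}(p)\Big].  \label{mk}
\end{equation}

Write the left side as an integral over the $B_{ij}$ and $G_{ij}$. Apart from
$\exp (-\sum G_{ij})$, the integrand together with the measure is homogeneous of positive
degree in the $G_{ij}$. Replacing the exponential by the condition $\sum G_{ij}<1$ thus
changes only a constant. Next write every $B_{ij}$ and $G_{ij}$ as $x_{ij}^{r}$, so that
$Z_{i}$ is proportional to $1/\prod_{j}x_{ij}$, and clear the denominators. The result is
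a constant times (\ref{euler}), with $s_{i}=p_{i}$ and
\begin{equation*}
f_{i}=\prod_{i^{\prime }\neq i}\prod_{j}x_{i^{\prime }j},\qquad i=1,\dots ,m.
\end{equation*}
The remaining polynomials are the $x_{ij}$, the $1-x_{ij}^{r}$ with $j\leq r$, and
$1-\sum_{i}\sum_{j>r}x_{ij}^{r}$. By (D), $e^{-\kappa S_{b}}$ is a Regge limit, with
\begin{equation}
\kappa \,\frac{b}{1-b}=\theta =-\alpha _{0}(t).  \label{traj}
\end{equation}
This completes the proof of (A).

Eq. (\ref{traj}) is the exact counterpart of the relation between index and trajectory
suggested in \cite{CPV}. At fixed $n$ the index can take only finitely many values, so a
continuous change of the trajectory must be absorbed by $\kappa $. The value $b=1/2$
singled out in \cite{CPV} is also the first one to appear. For $m=2$ and $b=1/2$, each
$1/Z_{i}$ is proportional to a gamma variable of shape $1/2$, and (\ref{mk}) becomes
\begin{equation*}
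\int_{0}^{1}\frac{[x(1-x)]^{\theta -1/2}\,dx}{[p_{1}x+p_{2}(1-x)]^{\theta }}
\;\propto \;(\sqrt{p_{1}}+\sqrt{p_{2}})^{-2\theta }.
\end{equation*}
The left side is a single Regge limit of $A_{5}$, with $z_{1}=xy$, $z_{2}=y$ and the energy
factor $(1-z_{1})^{\lambda (p_{1}-p_{2})}(1-z_{2})^{\lambda p_{2}}$. It saturates
(\ref{bound}), and by (\ref{bound}) it is the only Renyi entropy available with five
particles. The smallest $n$ for general $m$ and $b$ is not determined here.

Finally, these results give a precise form to the connection, anticipated in \cite{CPV},
between the Regge limit and replica symmetry breaking \cite{Parisi}. Up to scale, $Z$ is
the sum of the points of a Poisson process of intensity $x^{-1-b}dx$. This is the limiting
partition function of the random energy model in its frozen phase, where the breaking
parameter $b$ is the ratio of the temperature to the critical one \cite{Derrida,Ruelle}.
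The Regge limit (\ref{mk}) is therefore the replicated partition function of $m$
independent families of frozen states, weighted by the $p_{i}$. The Renyi index is the
breaking parameter, and the number of replicas is $\alpha _{0}(t)$.

Further steps of breaking are obtained in the same way. Let $0<b_{1}<b_{2}<1$ be rational,
and take independent stable variables $Z_{i}$ of index $b_{1}/b_{2}$ and $Z_{ij}$ of index
$b_{2}$. Averaging the Laplace transform first over the $Z_{ij}$ and then over the $Z_{i}$
gives
\begin{equation*}
\mathbb{E}\Big(\sum_{i,j}p_{ij}Z_{i}^{1/b_{2}}Z_{ij}\Big)^{-\theta }=
\frac{\Gamma (1+\theta /b_{1})}{\Gamma (1+\theta )}
\bigg[\sum_{i}\Big(\sum_{j}p_{ij}^{b_{2}}\Big)^{b_{1}/b_{2}}\bigg]^{-\theta /b_{1}}.
\end{equation*}
The coefficients of the $p_{ij}$ are monomials with rational exponents in beta and gamma
variables, and all have the same negative degree in the gamma variables. The reduction to
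(\ref{euler}) applies as before, with $r$ replaced by a common denominator of the
exponents. By iteration, the nested sums of Parisi's recursion on any finite tree, with
rational breaking parameters, also arise in Regge limits. This statement concerns the
hierarchical weights only. The modified TAP free energy conjectured in \cite{CPV} is not
derived here.

\end{document}
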